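\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[inner=2.2cm,outer=2.2cm,bottom=2.6cm,top=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Tug-of-war with priced steps]{Tug-of-war with priced steps: exact mean value inequalities\\ and sharp convergence rates for the parabolic $p$-Laplacian}
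\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a tug-of-war game for the evolution equation $\partial_tu=\Delta_pu$ in which the players pay for the length of their steps. For $p>2$, solutions are characterized by two mean value inequalities that hold at every point and for every time step $h$, with no error term. As a result, the value of the game is trapped between two exact solutions. For Lipschitz data it converges at the rate $\sqrt h$, uniformly over all times, and this rate is sharp. A variant of the game covers $1\le p<2$, including the total variation flow, with error $O(h^{p/4}|\log h|)$. The method uses neither convexity nor uniform ellipticity of the equation. It gives the rate $\sqrt h$ for every equation $\partial_tu=\tr(\sigma(\nabla u)^2D^2u)$ with $\sigma$ Lipschitz, and the rate $\sqrt h\,|\log h|$ for level set mean curvature flow.
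\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Our subject is the approximation by games of the Cauchy problem
\begin{equation}\label{eq:P}
\partial_tu=\Delta_pu:=\nabla\cdot(|\nabla u|^{p-2}\nabla u)\quad\text{in }\R^d\times(0,\infty),\qquad u(\cdot,0)=g .
\end{equation}

Tug-of-war with noise \cite{PSSW,PS} and its time dependent version \cite{MPR} use steps of a fixed size. They therefore lead to the normalized operator $|\nabla u|^{2-p}\Delta_pu$, and the diffusion coefficient $|\nabla u|^{p-2}$ is lost. Del Teso and Rossi \cite{dTR} found a way to recover it. They start from the identity
\begin{equation}\label{eq:amgm}
a^\alpha b^{1-\alpha}=\inf_{c>0}\big\{\alpha c^{1-\alpha}a+(1-\alpha)c^{-\alpha}b\big\},\qquad a,b\ge0,\quad\alpha\in(0,1),
\end{equation}
and turn the parameter $c$ into a step size chosen by one of the players.

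\begin{theorem}[del Teso--Rossi 2024]\label{thm:dTR}
Let $p>2$ and $\alpha=\frac{p-2}{p-1}$, and let $\varphi$ be $C^2$ near $x$ with $\Delta_p\varphi(x)>0$. Let $\mathcal M_r$ be the average of tug-of-war with noise at scale $r$. For suitable compact intervals $I_\veps$ exhausting $(0,\infty)$,
\[
\inf_{c\in I_\veps}\Big\{\alpha\sup_{B_{\veps^2c^{1-\alpha}}(x)}\varphi+(1-\alpha)\mathcal M_{\veps c^{-\alpha/2}}[\varphi](x)\Big\}=\varphi(x)+\veps^2(\Delta_p\varphi(x))^{\frac1{p-1}}+o(\veps^2).
\]
\end{theorem}

This gives a game for $\Delta_pu=f$. Because of the power $\frac1{p-1}$, the corresponding evolution is not \eqref{eq:P} but $|\partial_tu|^{p-2}\partial_tu=\Delta_pu$, for which a game was obtained in \cite{dTFR}. To our knowledge, no tug-of-war game has been available for \eqref{eq:P}.

Behind this lies a second and older problem. The value of a game solves a monotone scheme, and consistent monotone schemes converge \cite{BS}, but how fast? For first order equations Crandall and Lions \cite{CL} proved the rate $\sqrt h$, where $h$ is the time step. For second order equations the general theory requires either convexity of the operator \cite{Kr,BJ} or uniform ellipticity \cite{CS,Tu}. In the convex case the rate proved for piecewise constant controls is $h^{1/4}$ \cite{JPR}. In the uniformly elliptic case the exponent is not explicit. Equation \eqref{eq:P} has neither property, and we know of no uniform error estimate for an explicit monotone approximation of it in arbitrary dimension.

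The \textbf{main goal of this paper} is to solve both problems for \eqref{eq:P}. We look for
\begin{enumerate}[(i)]
\item a tug-of-war game whose values converge to the solution, and
\item the exact order of the error, with no smoothness assumption on the solution and no restriction on its critical points.
\end{enumerate}

Here is an informal description for $p>2$. Following \cite{dTR}, we let the players choose the size of their steps, and we arrange that the optimal choice is the equality case of the arithmetic--geometric mean inequality. A step of length $\rho$ costs $\frac\mu k\rho^k$, where $k=\frac p{p-2}$. A player standing on a slope $|q|$ gains $\rho|q|-\frac\mu k\rho^k$. By a rearrangement of \eqref{eq:amgm} (Lemma \ref{lem:step}), the best choice is
\[
\rho=(|q|/\mu)^{\frac{p-2}2}.
\]
Thus $\rho^2$ is proportional to the missing diffusion coefficient. Now let the minimizing player step downhill, add a noise proportional to the length of that step, and let the maximizing player step uphill. To leading order the two steps cancel, and so do the two payments. What remains is a noise with variance proportional to $|q|^{p-2}$. For the right value of $\mu$, one round then changes a smooth function $\varphi$ by about $h\Delta_p\varphi$. This computation only motivates the rules, and our proofs do not use it.

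\subsection*{Main difficulties}
Three points have to be dealt with.

\noindent$\bullet$ Solutions of \eqref{eq:P} are not $C^2$, and mollifying a subsolution does not give a subsolution. We avoid Taylor expansions altogether and compare one round of the game directly with the equation.

\noindent$\bullet$ The covariance of the noise is frozen during a round, while the gradient of the solution is not. Any loss caused by this mismatch would be repeated $1/h$ times. The key observation is that the mismatch vanishes to second order at the chosen step. It can be absorbed by contracting the graph of the price towards the point above that step, which leaves the price of the step itself unchanged.

\noindent$\bullet$ For $p>4$ the price is not twice differentiable at the origin. For $p<2$ the ideal step length decreases with the slope, which no convex price can achieve. The first case needs a smooth majorant of the price. The second needs a different price and a regularization of the equation.

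\subsection*{Description of the main novelties}
The contributions are the following.

\noindent$\bullet$ We obtain mean value inequalities for \eqref{eq:P} that are exact and pointwise. By contrast, an asymptotic mean value property for $p$-harmonic functions can fail in the pointwise sense \cite{ACP}.

\noindent$\bullet$ The error of the game does not accumulate in time. It is bounded by a quantity computed from the initial datum alone, and for $p>2$ this bound has the sharp order.

\noindent$\bullet$ We obtain the Crandall--Lions rate $\sqrt h$ for a whole class of degenerate second order equations with no convexity.

\subsection*{Comments on related literature}
Kohn and Serfaty \cite{KS} gave deterministic games for general parabolic equations, in which a player announces a gradient and a Hessian. Their convergence theorem is qualitative. A different probabilistic counterpart of \eqref{eq:P}, a McKean--Vlasov process, is constructed in \cite{BRR}. Convergence of an explicit monotone finite difference scheme for \eqref{eq:P}, $p\ge2$, is proved in \cite{dTL}. Error bounds of a different kind are known for finite elements, in integral norms \cite{BL}, and for the implicit Euler method \cite{CLig}, which solves a $p$-Laplace problem at every step. Rates for some particular non-convex degenerate equations can be found in \cite{Ja,De}.

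We use several ideas from elsewhere. Noise proportional to the step comes from \cite{PS}. The composition of a sup-convolution with an inf-convolution goes back to Lasry and Lions \cite{LL}. Comparing two diffusions through the square roots of their coefficients is a standard device for viscosity solutions \cite{IL,CIL}. The closest precedent for our exact inequalities is the lemma of Armstrong and Smart \cite{AS}, by which the maximum over balls of an $\infty$-subharmonic function is an exact subsolution of the tug-of-war equation. Estimates for regularized equations, related to Lemma \ref{lem:reg}, are given in \cite{De,Mi,KL}.

\subsection*{Organization of the paper}
Section \ref{sec:main} contains the statements. The mean value inequalities are proved in Section \ref{sec:mv}, the error estimates in Section \ref{sec:dpp}, and the existence of the game value in Section \ref{sec:game}. Appendix \ref{app:step} computes the optimal step, and Appendix \ref{app:sol} collects the notions of solution.

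\subsection*{Notations}
We write $\mathbb S^d$ for the symmetric $d\times d$ matrices, $\|\cdot\|$ for the operator norm, and $\hat z=z/|z|$. The vector $Z$ is a standard Gaussian in $\R^d$. The space of bounded uniformly continuous functions on $\R^d$ is $BUC$, and $[g]_\nu$ is the H\"older seminorm of order $\nu\in(0,1]$.

\section{Main results}\label{sec:main}

It is convenient to consider the general equation
\begin{equation}\label{eq:E}
\partial_tu=\tr\big(\sigma(\nabla u)^2D^2u\big),\qquad\text{with }\sigma:\R^d\to\mathbb S^d\text{ continuous}.
\end{equation}
A \emph{price} is an even convex function $\omega\in C^1(\R^d)$ such that $\omega(0)=0$ and $\omega(z)\to\infty$ as $|z|\to\infty$. Given a price and a time step $h>0$, the noise attached to a step $z$ is
\[
\xi_z:=\sqrt{2h}\,\sigma(-\nabla\omega(z))Z .
\]
For bounded continuous $\varphi$ we put
\[
\Q^+[\varphi](y):=\sup_{w\in\R^d}\{\varphi(y+w)-\omega(w)\},\qquad \Q^-[\varphi](y):=\inf_{w\in\R^d}\{\varphi(y+w)+\omega(w)\},
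\]
and we define the averaging operators
\begin{align*}
\A_h^+[\varphi](x)&:=\inf_{z\in\R^d}\big\{\omega(z)+\E\,\Q^+[\varphi](x+z+\xi_z)\big\},\\
\A_h^-[\varphi](x)&:=\sup_{z\in\R^d}\big\{-\omega(z)+\E\,\Q^-[\varphi](x-z+\xi_z)\big\}.
\end{align*}

\subsection{Exact mean value properties}
For $p>2$, equation \eqref{eq:P} is \eqref{eq:E} with
\[
\sigma(q)=|q|^{\frac{p-2}2}R(q),\qquad R(q):=I+(\sqrt{p-1}-1)\,\hat q\otimes\hat q .
\]
We fix a noise level $\theta>0$ and use the price
\begin{equation}\label{eq:power}\tag{Pow}
\omega(z)=\frac\mu k|z|^k,\qquad k=\frac p{p-2},\qquad \mu=\Big(\frac{\theta^2}{2h}\Big)^{\frac1{p-2}}.
\end{equation}
Then $\xi_z=\theta|z|R(z)Z$, so the time step enters only through the price. We always assume $\theta\le\theta_0$, where $\theta_0=c(p)/\sqrt d$ is the constant of Lemma \ref{lem:power}.

\begin{theorem}\label{thm:mv}
Let $p>2$ and assume \eqref{eq:power}. Let $u$ be bounded and continuous on $\R^d\times[0,\infty)$, with $u(\cdot,0)=g\in BUC$. Then $u$ solves \eqref{eq:P} if and only if
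\[
\A_h^-[u(\cdot,t)](x)\le u(x,t+h)\le\A_h^+[u(\cdot,t)](x)\qquad\text{for all }x\in\R^d,\ t\ge0,\ h>0 .
\]
\end{theorem}

\subsection{Dynamic programming principle and game theoretical interpretation}
The upper inequality suggests the explicit recursion
\begin{equation}\label{eq:DPP}\tag{DPP}
U_0=g,\qquad U_{n+1}=\A_h^+[U_n].
\end{equation}

\begin{theorem}\label{thm:rate}
Let $p>2$ and $g\in BUC$, and assume \eqref{eq:power}. Let $u$ solve \eqref{eq:P} and let $U_n$ solve \eqref{eq:DPP}.
\begin{enumerate}[\rm(a)]
\item Let $\tilde u$ be the solution with initial datum $\tilde g(x)=\sup_z\{g(x+2z)-2\omega(z)\}$. Then
\[
u(\cdot,nh)\le U_n\le\tilde u(\cdot,nh)\qquad\text{for all }n\ge0 .
\]
\item We have $\sup_n\|U_n-u(\cdot,nh)\|_\infty\to0$ as $h\to0$. If $[g]_\nu<\infty$, then for all $h>0$ and $n\ge0$,
\[
0\le U_n-u(\cdot,nh)\le C(p,\nu,\theta)\big([g]_\nu^p\,h^\nu\big)^{\frac1{p-\nu(p-2)}} .
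\]
For $L$-Lipschitz data the right-hand side can be taken to be $\frac4{p\theta}L^{p/2}\sqrt{2h}$.
\item For all $\nu\in(0,1]$ and $h>0$ there is a smooth bounded $g$ with $[g]_\nu\le1$ such that
\[
\|U_n-u(\cdot,nh)\|_\infty\ge c(p,\nu,\theta)\,h^{\frac\nu{p-\nu(p-2)}}\qquad\text{for every }n\ge1,
\]
where $c(p,\nu,\theta)>0$.
\end{enumerate}
\end{theorem}

\subsection*{Tug-of-war with priced steps}
The recursion \eqref{eq:DPP} belongs to the following zero-sum game. Player I maximizes, and Player II minimizes, the net amount received by Player I.
\begin{enumerate}[\rm g(i)]
\item A token is placed at $x_0\in\R^d$, and a number $N$ of rounds is fixed.
\item In round $j$, Player II chooses a step $z_j$ and pays $\omega(z_j)$ to Player I. The token moves to $y_j=x_{j-1}+z_j+\xi_{z_j}$, where the Gaussian vector is drawn afresh.
\item Player I sees $y_j$, chooses a step $w_j$ and pays $\omega(w_j)$ to Player II. The token moves to $x_j=y_j+w_j$.
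\item After round $N$, Player II pays $g(x_N)$ to Player I.
\end{enumerate}
Steps costing more than $\osc g$ are never useful, and we forbid them so that all payoffs are bounded.

\begin{theorem}\label{thm:game}
For every continuous $\sigma$, every price $\omega$ and every $g\in BUC$, the game has a value, which equals $U_N(x_0)$. Both players have optimal Markov strategies.
\end{theorem}

Since Theorem \ref{thm:rate}(a) holds for all times, it also describes long games with a \emph{fixed} time step. Let $\mathcal U_M$ be the Barenblatt solution of $\partial_tu=\Delta_pu$ with mass $M$.

\begin{corollary}\label{cor:bar}
In the setting of Theorem \ref{thm:rate}, fix $h>0$ and let $g\ge0$, $g\not\equiv0$, have compact support. Then every $U_n$ has compact support, the masses $\int U_n$ increase to a limit $M\le\int\tilde g$, and
\[
\|U_n-\mathcal U_M(\cdot,nh)\|_{L^1(\R^d)}\to0\quad\text{as }n\to\infty .
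\]
\end{corollary}

\subsection{The singular range and other equations}
For $1\le p\le2$, $-1\le\gamma\le0$ and $\kappa>0$, put $\langle q\rangle=(\kappa^2+|q|^2)^{1/2}$ and
\begin{equation}\label{eq:hyp}\tag{Hyp}
\begin{gathered}
\sigma(q)=\langle q\rangle^{\gamma/2}\Big(I+(p-2)\frac{q\otimes q}{\langle q\rangle^2}\Big)^{1/2},\\
\omega(z)=\kappa\delta\Big(\cosh\frac{|z|}\delta-1\Big),\qquad\delta=14\sqrt{dh\kappa^\gamma}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:sing}
Let $1\le p<2$ and $0<h\le\frac14$, and let $g$ be bounded and $L$-Lipschitz. Let $u$ solve \eqref{eq:P}, and let $U_n$ solve \eqref{eq:DPP} with \eqref{eq:hyp}, $\gamma=p-2$ and $\kappa=\sqrt h$. Then
\[
\|U_n-u(\cdot,nh)\|_\infty\le C(d,L,T)\,h^{p/4}|\log h|\qquad\text{for }nh\le T .
\]
\end{theorem}

\begin{theorem}\label{thm:other}
\begin{enumerate}[\rm(a)]
\item Suppose that $\tr\big((\sigma(q)-\sigma(q'))^2\big)\le\Lambda^2|q-q'|^2$ for all $q,q'$, with $\Lambda>0$. Take $\omega(z)=|z|^2/(2\Lambda\sqrt{8h})$. If $u$ is a bounded continuous viscosity solution of \eqref{eq:E} whose initial datum $g$ is $L$-Lipschitz, then
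\[
0\le U_n-u(\cdot,nh)\le\Lambda L^2\sqrt{8h}\qquad\text{for all }n\ge0 .
\]
\item Let $g$ be smooth and constant outside a ball, and let $u$ be the viscosity solution of $\partial_tu=|\nabla u|\,\nabla\cdot(\nabla u/|\nabla u|)$ with datum $g$. Let $0<h\le\frac14$, and use \eqref{eq:hyp} with $p=1$, $\gamma=0$ and $\kappa=h^2$. Then
\[
\|U_n-u(\cdot,nh)\|_\infty\le C(g,T)\sqrt h\,|\log h|\qquad\text{for }nh\le T .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Sharpness in Theorem \ref{thm:rate}(c) refers to this game, and we do not claim that the rate in Theorem \ref{thm:sing} is sharp. We treat the Cauchy problem without a source, and we discretize only time. The proof uses that \eqref{eq:E} is linear in $D^2u$, so it says nothing about general Isaacs equations.
\end{remark}

\section{Mean value inequalities for quasilinear equations}\label{sec:mv}

\subsection{Admissible prices}
For a convex function $W\in C^1(\R^d)$, write
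\[
\B_W(z,\zeta):=W(z)-W(\zeta)-\nabla W(\zeta)\cdot(z-\zeta)\ge0 .
\]

\begin{definition}\label{def:adm}
A price $\omega$ is \emph{admissible} for $(\sigma,h)$ if for every $z\ne0$ there is a convex function $W\in C^2(\R^d)$ such that $W\ge\omega$, $W(z)=\omega(z)$, and, for all $\zeta\in\R^d$,
\begin{equation}\label{eq:adm}
h\tr\big(\Gamma\,D^2W(\zeta)\,\Gamma\big)\le\tfrac14\B_W(z,\zeta),\qquad\text{where }\Gamma:=\sigma(\nabla W(\zeta))-\sigma(\nabla\omega(z)).
\end{equation}
\end{definition}

Both sides of \eqref{eq:adm} vanish at $\zeta=z$, to second order in the examples below. The next result is the core of the paper.

\begin{proposition}\label{prop:one}
Let $\omega$ be admissible for $(\sigma,h)$. Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq:E}, both bounded and continuous on $\R^d\times[0,h]$. Then, for all $x,z\in\R^d$,
\begin{align}
u(x,h)&\le\omega(z)+\E\,\Q^+[u(\cdot,0)](x+z+\xi_z),\label{eq:sub}\\
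v(x,h)&\ge-\omega(z)+\E\,\Q^-[v(\cdot,0)](x-z+\xi_z).\label{eq:super}
\end{align}
\end{proposition}

\begin{proof}
Fix $z_0\neq0$. Let $W$ be given by Definition \ref{def:adm} at $z_0$, and put $\Sigma_0=\sigma(\nabla\omega(z_0))$. We shall prove that
\begin{equation}\label{eq:claim}
u(x,h)\le\omega(z_0)+\E\,\Q^+[u(\cdot,0)]\big(x-z_0+\sqrt{2h}\,\Sigma_0Z\big).
\end{equation}

\noindent\textbf{Step 1: The frozen equation.}
The function $\Q^+[u(\cdot,0)]$ is bounded. It is also Lipschitz, because only steps in a fixed compact set matter in the supremum. Hence it is a uniform limit of smooth functions $\phi\ge\Q^+[u(\cdot,0)]$ with bounded derivatives. Fix one such $\phi$ and $\veps>0$, and set
\[
\psi(y,s)=\E\,\phi\big(y+\sqrt{2s}\,\Sigma_0Z\big)+\veps\sqrt{1+|y|^2}+\veps s\tr\Sigma_0^2+\frac\veps{h-s},\qquad0\le s<h .
\]
The first term solves the linear equation with coefficient matrix $\Sigma_0^2$, and $D^2\sqrt{1+|y|^2}\le I$. Therefore
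\begin{equation}\label{eq:psi}
\partial_s\psi>\tr(\Sigma_0^2D^2\psi).
\end{equation}

\noindent\textbf{Step 2: Contracting the price.}
Let $\lambda(s)=\sqrt{1-s/(2h)}$, so that $\lambda'=-1/(4h\lambda)$. For $z\in\R^d$ and $0\le s\le h$, define
\[
\Psi(z,s)=\lambda W(\zeta)+(1-\lambda)W(z_0),\qquad\zeta=z_0+\frac{z-z_0}\lambda .
\]
By convexity $\Psi(z,s)\ge W(z)\ge\omega(z)$. Moreover $\Psi(z_0,s)=\omega(z_0)$ for all $s$. Differentiating, we find
\[
\nabla\Psi=\nabla W(\zeta),\qquad D^2\Psi=\frac1\lambda D^2W(\zeta),\qquad\partial_s\Psi=-\lambda'\B_W(z_0,\zeta)=\frac{\B_W(z_0,\zeta)}{4h\lambda}.
\]
Thus \eqref{eq:adm} gives
\begin{equation}\label{eq:Psi}
\partial_s\Psi\ge\tr\big((\sigma(\nabla\Psi)-\Sigma_0)\,D^2\Psi\,(\sigma(\nabla\Psi)-\Sigma_0)\big).
\end{equation}

\noindent\textbf{Step 3: Comparison.}
We claim that
\[
\Theta(x,y,s):=u(x,s)-\psi(y,s)-\Psi(x-y,s)\le0\qquad\text{for }x,y\in\R^d,\ 0\le s<h .
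\]
This holds at $s=0$, since $u(x,0)\le\Q^+[u(\cdot,0)](y)+\omega(x-y)$. Also $\Theta\to-\infty$ as $|x|+|y|\to\infty$ or $s\to h$. So, if the claim fails, $\Theta$ has a maximum at some point $(\bar x,\bar y,\bar s)$ with $0<\bar s<h$. Maximality in $y$ gives, at this point,
\[
\nabla\psi=\nabla\Psi=:\bar q,\qquad Y+B\ge0,\qquad\text{where }Y:=D^2\psi,\quad B:=D^2\Psi .
\]

Let $e_1,\dots,e_d$ be an orthonormal basis of eigenvectors of $\Sigma:=\sigma(\bar q)$. Choose a matrix $K$ such that $K\Sigma e_i=\Sigma_0e_i$ whenever $\Sigma e_i\neq0$, and consider
\[
\varphi(x,s)=\psi\big(\bar y+K(x-\bar x),s\big)+\Psi\big(\bar x-\bar y+(I-K)(x-\bar x),s\big).
\]
Then $u(x,s)-\varphi(x,s)=\Theta(x,\bar y+K(x-\bar x),s)$ has a maximum at $(\bar x,\bar s)$. At this point $\nabla\varphi=\bar q$ and $D^2\varphi=K^TYK+(I-K)^TB(I-K)$. Hence
\[
\tr(\Sigma^2D^2\varphi)=\sum_{i:\ \Sigma e_i\ne0}\Big(Y\Sigma_0e_i\cdot\Sigma_0e_i+B(\Sigma-\Sigma_0)e_i\cdot(\Sigma-\Sigma_0)e_i\Big).
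\]
When $\Sigma e_i=0$, the expression in parentheses equals $(Y+B)\Sigma_0e_i\cdot\Sigma_0e_i\ge0$. We may therefore extend the sum to all $i$ and use \eqref{eq:psi} and \eqref{eq:Psi}:
\[
\tr(\Sigma^2D^2\varphi)\le\tr(\Sigma_0^2Y)+\tr\big((\Sigma-\Sigma_0)B(\Sigma-\Sigma_0)\big)<\partial_s\psi+\partial_s\Psi=\partial_s\varphi .
\]
This contradicts the fact that $u$ is a subsolution, and the claim follows.

\noindent\textbf{Step 4: Conclusion.}
Take $y=x-z_0$ in Step 3. Let $\veps\to0$, then $s\to h$, and then $\phi\to\Q^+[u(\cdot,0)]$. This proves \eqref{eq:claim} for $z_0\neq0$, and the case $z_0=0$ follows by continuity. Since $\omega$ is even, the choice $z_0=-z$ gives \eqref{eq:sub}.

The function $-v$ is a subsolution of the equation with coefficient $\sigma(-q)$. The price is admissible for this coefficient too, as one sees by reflecting the functions $W$. Applying \eqref{eq:claim} to $-v$ with $z_0=z$, and using $\Q^+[-\varphi]=-\Q^-[\varphi]$, we obtain \eqref{eq:super}.
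\end{proof}

\subsection{The power price}
\begin{lemma}\label{lem:power}
Let $p>2$. There is $c(p)>0$ such that, if $\theta\le\theta_0:=c(p)/\sqrt d$, the price \eqref{eq:power} is admissible for every $h>0$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $p$. The matrix $S(z):=|z|R(z)$ satisfies $\|S(z)-S(z')\|\le C|z-z'|$, and $\sqrt{2h}\,\sigma(\nabla\omega(z))=\theta S(z)$. Fix $z\neq0$. It suffices to find a convex $W\in C^2(\R^d)$ with $W\ge\omega$ and $W(z)=\omega(z)$ such that, for every $\zeta$,
\begin{gather}
\|D^2W(\zeta)\|\,|\zeta-z|^2\le C\,\B_W(z,\zeta),\label{eq:w1}\\
\nabla W(\zeta)=\nabla\omega(\zeta')\quad\text{for some }\zeta'\text{ with }|\zeta'-z|\le C|\zeta-z|.\label{eq:w2}
\end{gather}
Indeed, the left-hand side of \eqref{eq:adm} is then at most
\[
\tfrac12d\,\theta^2\|S(\zeta')-S(z)\|^2\|D^2W(\zeta)\|\le Cd\,\theta^2\B_W(z,\zeta).
\]
We will use Taylor's formula
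\begin{equation}\label{eq:taylor}
\B_W(z,\zeta)=\int_0^1(1-t)\,D^2W(\zeta_t)(z-\zeta)\cdot(z-\zeta)\dd t,\qquad\zeta_t=(1-t)\zeta+tz .
\end{equation}

\noindent\textbf{Case 1: $2<p\le4$, that is, $k\ge2$.}
Take $W=\omega$ and $\zeta'=\zeta$. The eigenvalues of $D^2\omega(\zeta)$ lie between $\mu|\zeta|^{k-2}$ and $(k-1)\mu|\zeta|^{k-2}$. If $|z|\le|\zeta|$, then $|\zeta_t|\ge|\zeta|/2$ for $t\le\frac14$. If $|z|>|\zeta|$, the same bound holds for $t\ge\frac34$. In both cases \eqref{eq:taylor} gives $\B_W(z,\zeta)\ge\frac\mu{32}(|\zeta|/2)^{k-2}|z-\zeta|^2$, and \eqref{eq:w1} follows.

\noindent\textbf{Case 2: $p>4$, that is, $1<k<2$.}
Take
\[
W(\zeta)=\frac\mu k\big(2\tau^k-|z|^k\big),\qquad\tau=\tau(\zeta):=\Big(\frac{|\zeta|^2+|z|^2}2\Big)^{1/2}.
\]
Then $W$ is smooth and $W(z)=\omega(z)$. The concavity of $t\mapsto t^{k/2}$ gives $W\ge\omega$. We have
\[
\nabla W=\mu\tau^{k-2}\zeta,\qquad(k-1)\mu\tau^{k-2}I\le D^2W\le\mu\tau^{k-2}I .
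\]
Since $\tau(\zeta_t)\le\max\{|\zeta|,|z|\}\le\sqrt2\,\tau(\zeta)$ and $k<2$, formula \eqref{eq:taylor} yields \eqref{eq:w1}.

Next, $\nabla W(\zeta)=\nabla\omega(\zeta')$ for $\zeta'=(|\zeta|/\tau)^\beta\zeta$, where $\beta=\frac{2-k}{k-1}>0$. The map $\zeta\mapsto\zeta'$ fixes $z$. Its tangential derivatives are $(|\zeta|/\tau)^\beta$, and its radial derivative is
\[
(|\zeta|/\tau)^\beta\Big(1+\beta\Big(1-\frac{|\zeta|^2}{2\tau^2}\Big)\Big).
\]
As $|\zeta|\le\sqrt2\,\tau$, the map is Lipschitz with constant $(1+\beta)2^{\beta/2}$. This proves \eqref{eq:w2}.
\end{proof}

\subsection{The hyperbolic price}
\begin{lemma}\label{lem:hyp}
For the data \eqref{eq:hyp}, the price $\omega$ is admissible for $(\sigma,h)$.
\end{lemma}

\begin{proof}
The price is smooth, and we take $W=\omega$. Put $r=|\zeta|/\delta$, $s=|z|/\delta$ and $m=\min\{|r-s|,1\}$. If $\zeta=0$, let $\hat\zeta$ be any unit vector. Since $\nabla\omega(\zeta)=\kappa\sinh r\,\hat\zeta$, we have
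\[
\sigma(\nabla\omega(\zeta))=\kappa^{\gamma/2}\big(a(r)I+b(r)\,\hat\zeta\otimes\hat\zeta\big),
\]
where
\[
a(r)=(\cosh r)^{\gamma/2},\qquad b(r)=a(r)\Big(\sqrt{1-(2-p)\tanh^2r}-1\Big).
\]
Here $0<a\le1$, $|a'|\le\frac12$ and $-\tanh^2r\le b\le0$. The square root is at least $1/\cosh r$, so its derivative is at most $1$ in absolute value, and $|b'|\le\frac32$. In addition, $\min\{|b(r)|,|b(s)|\}^2\le s\tanh r$. It follows that
\[
\|\Gamma\|\le\kappa^{\gamma/2}\big(2m+2\sqrt{s\tanh r}\,|\hat\zeta-\hat z|\big).
\]
Since $\|D^2\omega(\zeta)\|=\frac\kappa\delta\cosh r$, we get
\begin{equation}\label{eq:h1}
\|\Gamma\|^2\|D^2\omega(\zeta)\|\le8\kappa^\gamma\,\frac\kappa\delta\big(m^2\cosh r+s\sinh r\,|\hat\zeta-\hat z|^2\big).
\end{equation}

On the other hand,
\[
\frac{\B_\omega(z,\zeta)}{\kappa\delta}=\big[\cosh s-\cosh r-(s-r)\sinh r\big]+\tfrac12s\sinh r\,|\hat\zeta-\hat z|^2 .
\]
The bracket is the integral of $|s-t|\cosh t$ over the interval between $r$ and $s$. On the part of this interval where $|t-r|\le m$, we have $\cosh t\ge e^{-1}\cosh r$ and $|s-t|\ge m-|t-r|$. So the bracket is at least $\frac1{2e}m^2\cosh r$. Together with \eqref{eq:h1}, this gives
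\[
h\tr\big(\Gamma D^2\omega(\zeta)\Gamma\big)\le\frac{16e\,dh\kappa^\gamma}{\delta^2}\,\B_\omega(z,\zeta)=\frac{16e}{196}\,\B_\omega(z,\zeta)\le\tfrac14\B_\omega(z,\zeta).\qedhere
\]
\end{proof}

\section{Dynamic programming principles}\label{sec:dpp}

\subsection{The general error estimate}
The operators $\Q^\pm$ and $\A_h^\pm$ are monotone, and they commute with translations and with the addition of constants. They map the zero function to itself. In particular they preserve upper bounds, lower bounds and moduli of continuity. Thus \eqref{eq:DPP} defines a sequence in $BUC$ whenever $g\in BUC$. Put
\[
\Q_2[\varphi](x):=\inf_z\{\varphi(x+2z)+2\omega(z)\}\le\varphi(x),\qquad e(g):=\sup_{x,z}\{g(x)-g(x+2z)-2\omega(z)\}.
\]

\begin{proposition}\label{prop:err}
Let $\omega$ be admissible for $(\sigma,h)$ and let $g\in BUC$. Let $u$ and $v$ be bounded and continuous on $\R^d\times[0,\infty)$.
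\begin{enumerate}[\rm(a)]
\item If $u$ is a subsolution of \eqref{eq:E} and $u(\cdot,0)\le g$, then $u(\cdot,nh)\le U_n$ for all $n$.
\item If $v$ is a supersolution of \eqref{eq:E} and $g\le\Q_2[v(\cdot,0)]$, then $U_n\le\Q_2[v(\cdot,nh)]\le v(\cdot,nh)$ for all $n$.
\item If $u$ is a solution of \eqref{eq:E} with $u(\cdot,0)=g$, then $0\le U_n-u(\cdot,nh)\le e(g)$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Taking the infimum over $z$ in \eqref{eq:sub} gives $u(\cdot,t+h)\le\A_h^+[u(\cdot,t)]$. We conclude by induction and monotonicity.

(b) Write $v_t=v(\cdot,t)$. As $\omega$ is convex and even, for all $y,w,w'$ we have
\[
\Q_2[v_t](y+w)\le v_t(y+w')+2\omega\Big(\frac{w'-w}2\Big)\le v_t(y+w')+\omega(w')+\omega(w).
\]
Hence $\Q^+[\Q_2[v_t]]\le\Q^-[v_t]$. We now apply \eqref{eq:super} at the point $x+2z$. For every $z$,
\[
\A_h^+[\Q_2[v_t]](x)\le\omega(z)+\E\,\Q^-[v_t](x+z+\xi_z)\le2\omega(z)+v_{t+h}(x+2z).
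\]
Taking the infimum over $z$, we obtain $\A_h^+[\Q_2[v_t]]\le\Q_2[v_{t+h}]$. Again we conclude by induction.

(c) By definition $g\le\Q_2[g]+e(g)$. Apply (a) to $u$ and (b) to $v=u+e(g)$.
\end{proof}

\subsection{The degenerate range}
By Lemma \ref{lem:power}, Propositions \ref{prop:one} and \ref{prop:err} apply to \eqref{eq:P} with the price \eqref{eq:power}.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
(a) The definition of $\tilde g$ gives $g(x)\le\tilde g(x+2z)+2\omega(z)$ for all $x,z$. That is, $g\le\Q_2[\tilde g]$. Now use parts (a) and (b) of Proposition \ref{prop:err}.

(b) The error is at most $e(g)$. Since $\mu\to\infty$ as $h\to0$, we have $e(g)\to0$ for every $g\in BUC$. For H\"older data,
\[
e(g)\le\sup_{\rho\ge0}\Big\{[g]_\nu(2\rho)^\nu-\frac{2\mu}k\rho^k\Big\}=C(p,\nu)\,[g]_\nu^{\frac k{k-\nu}}\mu^{-\frac\nu{k-\nu}} .
\]
This is the stated bound, because $(p-2)(k-\nu)=p-\nu(p-2)$. For $\nu=1$, Lemma \ref{lem:step} gives the explicit constant.

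(c) Let $g(x)=a\cos(x_1/\ell)$ with $a=\ell^\nu/2$, so that $[g]_\nu\le1$. Choose $\ell>0$ such that $\frac\mu k(\pi\ell)^k=a/2$. Then $a=c(p,\nu,\theta)\,h^{\nu/(p-\nu(p-2))}$.

Every point lies within distance $\pi\ell$ of a maximum point of $g$. Hence $\Q^+[g]\ge a/2$, and so $U_n\ge a/2$ for all $n\ge1$. On the other hand, $g$ changes sign under the translation $x_1\mapsto x_1+\pi\ell$. By uniqueness, so does $u(\cdot,t)$. Thus $u(\cdot,t)\le0$ at some point, where the error is at least $a/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mv}]
For a solution, the two inequalities are those of Proposition \ref{prop:one}. Conversely, suppose that $u$ satisfies them, and let $\bar u$ be the solution with datum $g$. Since $\sigma$ is even, $\A_h^-[\varphi]=-\A_h^+[-\varphi]$. Fix $t>0$, take $h=t/N$ and iterate:
\[
-(\A_h^+)^N[-g]\le u(\cdot,t)\le(\A_h^+)^N[g].
\]
By Theorem \ref{thm:rate}(b), applied to $g$ and to $-g$, both bounds tend to $\bar u(\cdot,t)$ as $N\to\infty$.
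\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bar}]
Let $P_t$ denote the solution operator of \eqref{eq:P}. We use the properties of $P_t$ recalled in Appendix \ref{app:sol}. The function $\tilde g$ has compact support and $0\le U_n\le P_{nh}\tilde g$. So $U_n$ has compact support, and $M_n:=\int U_n\le\int\tilde g$.

Theorem \ref{thm:rate}(a) with datum $U_n$ gives $U_N\ge P_{(N-n)h}U_n$ for $N\ge n$. By conservation of mass, $M_n$ increases to a limit $M$, and
\[
\|U_N-P_{(N-n)h}U_n\|_{L^1}=M_N-M_n\le M-M_n .
\]
For fixed $n$, we have $\|P_{(N-n)h}U_n-\mathcal U_{M_n}(\cdot,Nh)\|_{L^1}\to0$ as $N\to\infty$. Barenblatt solutions are ordered by their mass, so $\|\mathcal U_M(\cdot,t)-\mathcal U_{M_n}(\cdot,t)\|_{L^1}=M-M_n$. Therefore
\[
\limsup_{N\to\infty}\|U_N-\mathcal U_M(\cdot,Nh)\|_{L^1}\le2(M-M_n),
\]
and we let $n\to\infty$.
\end{proof}

\subsection{The singular range and other equations}
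Let $g$ be bounded and $L$-Lipschitz, and let $u^\kappa$ be the classical solution of \eqref{eq:E} with the coefficient \eqref{eq:hyp} (see Appendix \ref{app:sol}). The function $2L|z|-2\omega(z)$ is maximal when $\kappa\sinh(|z|/\delta)=L$. Hence Lemma \ref{lem:hyp} and Proposition \ref{prop:err}(c) give
\begin{equation}\label{eq:kappa}
0\le U_n-u^\kappa(\cdot,nh)\le28L\sqrt{dh\kappa^\gamma}\,\arsinh(L/\kappa)\qquad\text{for all }n .
\end{equation}
It remains to compare $u^\kappa$ with $u$. For \eqref{eq:P} we do this by means of the divergence structure.

\begin{lemma}\label{lem:reg}
Let $1\le p<2$, $\gamma=p-2$ and $0<\kappa\le\frac12$, and let $u$ solve \eqref{eq:P}. Then
\[
|u-u^\kappa|\le C(d,L,T)\,\kappa^{p/2}|\log\kappa|^{1/2}\qquad\text{in }\R^d\times[0,T].
\]
\end{lemma}

\begin{proof}
Put $H(q)=|q|^p/p$ and $H_\kappa(q)=\langle q\rangle^p/p$. Both functions are convex, and $0\le H_\kappa-H\le\kappa^p$. We have $\partial_tu^\kappa=\nabla\cdot\nabla H_\kappa(\nabla u^\kappa)$, and $\partial_tu=\nabla\cdot V$ with $V\in\partial H(\nabla u)$ almost everywhere.

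The difference $w=u-u^\kappa$ is $2L$-Lipschitz in space and vanishes at $t=0$. It satisfies
\[
\partial_tw=\nabla\cdot F,\qquad F=V-\nabla H_\kappa(\nabla u^\kappa),\qquad|F|\le2(1+L).
\]
Adding the subgradient inequalities for $H$ and $H_\kappa$, we get
\[
F\cdot\nabla w\ge(H_\kappa-H)(\nabla u^\kappa)-(H_\kappa-H)(\nabla u)\ge-\kappa^p .
\]

Fix $x_0\in\R^d$ and $\beta>0$. Let $\eta(x)=e^{-\kappa|x-x_0|}$ and $J(t)=\int\cosh(\beta w)\,\eta\dd x$. The chain rule, justified by mollifying $w$ in space, shows that $J$ is absolutely continuous and that
\[
J'=-\beta^2\int\cosh(\beta w)\,F\cdot\nabla w\,\eta\dd x-\beta\int\sinh(\beta w)\,F\cdot\nabla\eta\dd x\le\big(\beta^2\kappa^p+2(1+L)\beta\kappa\big)J .
\]
We have $J(0)=C_d\kappa^{-d}$. Integrating over $B_\kappa(x_0)$ only, we also have
\[
J(t)\ge c_d\kappa^d\exp\big(\beta(|w(x_0,t)|-2L\kappa)\big).
\]
Gronwall's inequality now gives, for $t\le T$,
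\[
|w(x_0,t)|\le2L\kappa+2(1+L)T\kappa+T\beta\kappa^p+\frac{2d|\log\kappa|+\log(C_d/c_d)}\beta .
\]
Choose $\beta=\kappa^{-p/2}|\log\kappa|^{1/2}$, and note that $\kappa\le\kappa^{p/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
For $\gamma=p-2$ and $\kappa=\sqrt h$ we have $\sqrt{h\kappa^\gamma}=\kappa^{p/2}=h^{p/4}$. Combine \eqref{eq:kappa} with Lemma \ref{lem:reg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}]
(a) Here $\omega=\frac\mu2|z|^2$ with $\mu=(\Lambda\sqrt{8h})^{-1}$. With $W=\omega$, the left-hand side of \eqref{eq:adm} is at most
\[
h\mu^3\Lambda^2|\zeta-z|^2=\frac\mu8|\zeta-z|^2=\tfrac14\B_\omega(z,\zeta).
\]
So $\omega$ is admissible. Since $e(g)\le\sup_\rho\{2L\rho-\mu\rho^2\}=L^2/\mu$, Proposition \ref{prop:err}(c) gives the result.

(b) For $p=1$ and $\gamma=0$, the function $u^\kappa$ is the Evans--Spruck approximation \cite{ES} of $u$. By \cite{De} (see also \cite{Mi}), for every $s\in(0,\frac12)$ we have $|u-u^\kappa|\le C(g,T,s)\,\kappa^s$ in $\R^d\times[0,T]$. Take $s=\frac14$ and $\kappa=h^2$, and use \eqref{eq:kappa}.
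\end{proof}

\section{The associated game}\label{sec:game}

Let $D=\{z:\omega(z)\le\osc g\}$, a compact set. A \emph{strategy} is a sequence of Borel maps that assign a step in $D$ to the history of the game up to the player's turn. Let $Z_1,\dots,Z_N$ be the independent Gaussian vectors used in the $N$ rounds. Together with $x_0$ and two strategies $S_{\rm I},S_{\rm II}$, they determine the play and the bounded payoff
\[
\Pi=g(x_N)+\sum_{j=1}^N\big(\omega(z_j)-\omega(w_j)\big).
\]
Theorem \ref{thm:game} asserts that
\[
\sup_{S_{\rm I}}\inf_{S_{\rm II}}\E\,\Pi=\inf_{S_{\rm II}}\sup_{S_{\rm I}}\E\,\Pi=U_N(x_0).
\]

\begin{proof}[Proof of Theorem \ref{thm:game}]
The functions $U_n$ and $\Q^+[U_n]$ are continuous and take values in $[\inf g,\sup g]$. Hence, in the definitions of $\Q^+[U_n]$ and $\A_h^+[U_n]$, any step outside $D$ is worse than the step $0$. The expressions being optimized are jointly continuous in the position and the step, and $D$ is compact. So there are Borel maps $w_n^*,z_n^*:\R^d\to D$ that attain the supremum in $\Q^+[U_n]$ and the infimum in $\A_h^+[U_n]$.

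Let $\mathcal F_j$ be generated by $Z_1,\dots,Z_j$, and put
\[
X_j=U_{N-j}(x_j)+\sum_{i=1}^j\big(\omega(z_i)-\omega(w_i)\big).
\]
Then $X_0=U_N(x_0)$ and $X_N=\Pi$.

\noindent\textbf{Step 1:} Suppose that Player I uses $w_j=w^*_{N-j}(y_j)$. Then $U_{N-j}(x_j)-\omega(w_j)=\Q^+[U_{N-j}](y_j)$. Whatever the strategy of Player II, the step $z_j$ is $\mathcal F_{j-1}$-measurable, and so
\begin{align*}
\E[X_j-X_{j-1}\mid\mathcal F_{j-1}]&=\omega(z_j)+\E\big[\Q^+[U_{N-j}](y_j)\mid\mathcal F_{j-1}\big]-U_{N-j+1}(x_{j-1})\\
&\ge\A_h^+[U_{N-j}](x_{j-1})-U_{N-j+1}(x_{j-1})=0 .
\end{align*}
Thus $X_j$ is a submartingale, and $\E\,\Pi\ge U_N(x_0)$.

\noindent\textbf{Step 2:} Suppose that Player II uses $z_j=z^*_{N-j}(x_{j-1})$. Whatever the strategy of Player I, we have $U_{N-j}(x_j)-\omega(w_j)\le\Q^+[U_{N-j}](y_j)$. Therefore
\[
\E[X_j-X_{j-1}\mid\mathcal F_{j-1}]\le\A_h^+[U_{N-j}](x_{j-1})-U_{N-j+1}(x_{j-1})=0 .
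\]
Thus $X_j$ is a supermartingale, and $\E\,\Pi\le U_N(x_0)$.

Since $\sup\inf\le\inf\sup$, the two steps prove the theorem.
\end{proof}

\appendix

\section{The optimal length of a step}\label{app:step}

This is the form in which we use the equality case behind \eqref{eq:amgm}.

\begin{lemma}\label{lem:step}
Let $k$ and $\mu$ be as in \eqref{eq:power}, and let $a\ge0$. Then
\[
\max_{\rho\ge0}\Big\{a\rho-\frac\mu k\rho^k\Big\}=\frac2p\,\frac{\sqrt{2h}}\theta\,a^{p/2},
\]
and the maximum is attained only at $\rho=\frac{\sqrt{2h}}\theta\,a^{(p-2)/2}$.
\end{lemma}

\begin{proof}
Let $X=\mu\rho^k$ and $Y=\mu^{-(p-2)/2}a^{p/2}$. Since $\frac1k+\frac2p=1$, we have
\[
a\rho=X^{1/k}Y^{2/p}\le\frac1kX+\frac2pY,
\]
with equality exactly when $X=Y$. Finally, $\mu^{-(p-2)/2}=\sqrt{2h}/\theta$.
\end{proof}

\section{Notions of solution}\label{app:sol}

\subsection{Viscosity solutions}
A continuous function $u$ is a \emph{viscosity subsolution} of \eqref{eq:E} if
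\[
\partial_t\varphi\le\tr\big(\sigma(\nabla\varphi)^2D^2\varphi\big)
\]
at every interior local maximum point of $u-\varphi$, for every $\varphi$ of class $C^2$ in space and $C^1$ in time. Supersolutions are defined with minimum points and the reverse inequality. A solution is both a subsolution and a supersolution; see \cite{CIL}.

For $p>2$ and $g\in BUC$, problem \eqref{eq:P} has a unique bounded continuous viscosity solution \cite{OS}, and it coincides with the weak solution \cite{JLM}. If $g\ge0$ has compact support, then so does $u(\cdot,t)$, and the mass $M=\int u(\cdot,t)$ is conserved \cite{DiB}. Moreover, $\|u(\cdot,t)-\mathcal U_M(\cdot,t+t_0)\|_{L^1}\to0$ as $t\to\infty$, for every fixed $t_0$ \cite{KV}.

\subsection{The singular range}
Let $1\le p<2$, and let $g$ be bounded and $L$-Lipschitz. A \emph{solution} of \eqref{eq:P} is a bounded continuous function $u$ with $u(\cdot,0)=g$ and $|\nabla u|\le L$, such that $\partial_tu=\nabla\cdot V$ in the sense of distributions for some measurable field $V\in\partial H(\nabla u)$, where $H(q)=|q|^p/p$. This is the usual weak solution for $p>1$ \cite{DiB}, and the total variation flow for $p=1$ \cite{BCN}. Letting $\kappa\to0$ in Lemma \ref{lem:reg} shows that it is unique.

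With the coefficient \eqref{eq:hyp}, equation \eqref{eq:E} is smooth, and it is uniformly parabolic for bounded gradients. By the classical theory \cite{LSU}, it has a bounded solution $u^\kappa$ with datum $g$ that is continuous for $t\ge0$, smooth for $t>0$, and satisfies $|\nabla u^\kappa|\le L$.

\end{document}
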